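\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\GT}{\vert G\vert_{\Theta}}
\newcommand{\GG}{\vert G\vert_{\Gamma}}
\newcommand{\GO}{\vert G\vert_{\Omega}}
\newcommand{\St}{S_{\mathrm{t}}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\crit}{crit}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

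\begin{document}

\title[Compactifying by ends and critical vertex sets]{Compactifying graphs by ends and\\ critical vertex sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurkofka and Pitz proved that the ends and critical vertex sets of an infinite graph compactify it, and that they are the tangles of a natural separation system. Among the compactifications induced by inverse systems of compactified component spaces, theirs is the coarsest and Diestel's tangle compactification is the finest.

We give a short proof of all this. Compactness follows from Tychonoff's theorem once the deleted vertices are kept in the inverse system. Minimality holds because the map sending a component to its neighbourhood extends continuously in every such system. The tangles are then found as accumulation points of their big sides. No structure theory of infinite tangles is used.
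\end{abstract}

\maketitle

\section{Introduction}

A connected, locally finite graph becomes compact when its ends are added to it. An infinite star shows that other graphs may need further points at infinity. Diestel~\cite{EndsAndTangles} used the $\aleph_0$-tangles of a graph $G$ for this purpose and obtained its \emph{tangle compactification} $\GT$. He asked when this is the coarsest compactification that keeps the ends distinct, and what should take its place when it is not.

Kurkofka and Pitz~\cite{KP}, building on Kurkofka's thesis~\cite{Thesis}, answered both questions. They call a finite vertex set $X$ \emph{critical} if infinitely many members of the set $\cC_X$ of components of $G-X$ have neighbourhood exactly $X$. A \emph{$\cC$-system} is a compatible choice of Hausdorff compactifications of the discrete spaces $\cC_X$. Diestel's construction uses the Stone--\v{C}ech compactifications $\beta(\cC_X)$. Theirs uses spaces $\Gamma_X$, obtained from $\cC_X$ by adding one point for each critical subset of $X$. With the definitions recalled in Section~\ref{sec:review}, their main result reads as follows.

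\begin{theorem}[Kurkofka and Pitz]\label{main}
Let $G$ be an infinite graph.
\begin{enumerate}
\item Every $\cC$-system of $G$ induces an $\Omega$-compactification of $G$.
\item The spaces $\Gamma_X$ form a $\cC$-system. It induces a compactification $\GG$ of $G$ whose remainder is totally disconnected and consists of the ends and the critical vertex sets.
\item The $\Gamma_X$ form the least $\cC$-system and the $\beta(\cC_X)$ the greatest. Every $\cC$-compactification is a quotient of $\GT$ and has $\GG$ as a quotient, so $\GG$ is the coarsest one and $\GT$ the finest. The quotient map $\GT\to\GG$ sends each ultrafilter tangle $\tau$ to $X_\tau$.
\item The ends and critical vertex sets are precisely the $\aleph_0$-tangles of the set $\St$ of tame separations.
\item The following are equivalent:
\begin{enumerate}[label={\normalfont (\alph*)}]
\item $G$ is tough;
\item all $\aleph_0$-tangles of $G$ are ends;
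\item the least and the greatest $\cC$-system are equivalent;
\item $\GG$ and $\GT$ are equivalent;
\item $\GT$ is the coarsest $\Omega$-compactification of $G$.
\end{enumerate}
\end{enumerate}
\end{theorem}

This collects Theorems 4.11, 5.10, 6.7, 7.4, 7.7 and 7.8 and the last sentence of Theorem 3.12 in the arXiv version of~\cite{KP}. Our aim is to give a short proof of it, which rests on three observations.

First, one should not discard $X$. The inverse limit of the spaces $X\sqcup\alpha(\cC_X)$ contains the vertices as well as the points at infinity, so it is already the desired compact space, up to the edges. These can be attached by a rule that preserves compactness and quotient maps. This replaces the two-stage compactness argument of \cite[Theorem~6.7]{KP} and the separate treatment of quotients.

Second, in every $\cC$-system the map $C\mapsto N(C)$ extends continuously to the compactification of $\cC_X$. Thus every added point has a `neighbourhood' in $X$. This set is critical, and it is the point of $\Gamma_X$ to which the added point must be sent. The link between ultrafilter tangles and critical vertex sets, which \cite[Section~4]{KP} derives from Diestel's structure theory, is a special case.

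Third, with a compact space at hand, a tangle is identified by taking a common accumulation point of its big sides. This replaces the classification of filters of tame sets and the compatibility lemmas of \cite[Section~5]{KP}. It also reproves Diestel's inverse limit description of the $\aleph_0$-tangles.

Several of our ingredients have precedents. Inverse limits that retain $X$ are standard for locally finite graphs~\cite[Chapter~8]{Bible}, and Kurkofka~\cite{Thesis} describes $\GT$ and $\GG$ as limits of multigraphs with finitely many vertices. Our rule for attaching edges is a form of the crude topologies of \cite[Section~3]{KP}. The device of removing a single vertex from $X$ is taken from \cite[Lemma~7.5]{KP}, where it shows that certain closures are disjoint. Our uncrossing argument for tangles follows \cite[Lemma~1.2]{EndsAndTangles} and \cite[Lemma~5.3]{KP}. Two related results are not used here: B\"urger and Kurkofka~\cite[Lemma~2.9]{StarComb} show in a few lines that every infinite vertex set has an end or a critical vertex set in its closure, and Mar and Boska~\cite{MarBoska} obtain the tangle space of a connected graph by Stone duality. Apart from textbook topology, we rely only on the theorem of Diestel and K\"uhn that ends are directions.

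Section~\ref{sec:review} collects the definitions. We prove part~(i) of Theorem~\ref{main} in Section~\ref{sec:systems}, parts (ii) and~(iii) in Section~\ref{sec:least}, part~(iv) in Section~\ref{sec:tangles} and part~(v) in Section~\ref{sec:tough}.

\section{Reviewing ends, \texorpdfstring{$\cC$}{C}-systems and tangles}\label{sec:review}

\subsection{Compact spaces}
A \emph{compactification} of a space is a compact space containing it as a dense subspace. We use the following standard facts; see~\cite{Engelking}.
\begin{enumerate}[label={\normalfont (T\arabic*)}]
\item\label{T:dense} Continuous maps into a Hausdorff space that agree on a dense set are equal.
\item\label{T:closed} A continuous map from a compact space to a Hausdorff space is closed. If its image is dense, it is therefore onto and a quotient map.
\item\label{T:discrete} The points of a discrete space $D$ are isolated in each of its Hausdorff compactifications. Every map from $D$ to a compact Hausdorff space extends continuously to the space $\beta D$ of ultrafilters on $D$. The closures $\cl{A}=\{\,U\mid A\in U\,\}$ of the sets $A\subseteq D$ form a clopen basis of $\beta D$.
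\item\label{T:limit} The limit of an inverse system of compact Hausdorff spaces $K_i$ over a directed poset is compact Hausdorff. We call its points \emph{threads} and write $p_i=\pi_i(p)$ for their coordinates. The sets $\pi_i^{-1}(O)$ with $O\subseteq K_i$ open form a basis. Compatible coordinates given for all $i\ge i_0$ determine a unique thread.
\end{enumerate}

\subsection{Graphs and ends}
Throughout, $G=(V,E)$ is an infinite graph and $\cX$ is the set of finite subsets of $V$, directed by inclusion. For $X\subseteq X'$ in $\cX$, the map $\fc_{X',X}\colon\cC_{X'}\to\cC_X$ takes a component to the component containing it. For $\cC\subseteq\cC_X$, let $V[\cC]$ be the set of vertices of the members of $\cC$. The graph is \emph{tough} if all $\cC_X$ are finite.

An \emph{end} is a class of rays, two rays being equivalent if no finite vertex set separates their tails. We write $\Omega$ for the set of ends, and $\omega_X$ for the component of $G-X$ that contains tails of the rays in $\omega\in\Omega$.

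\begin{theorem}[{Diestel and K\"uhn \cite[Theorem~2.2]{Ends}}]\label{directions}
The map $\omega\mapsto(\omega_X)_{X\in\cX}$ is a bijection from $\Omega$ to $\varprojlim\cC_X$.
\end{theorem}

We identify these two sets. We also regard $G$ as a 1-complex: edges are copies of $[0,1]$, and a set is open if it meets every edge in an open set. The set of inner points of edges is denoted by $\mathring{E}$.

\begin{notation}
For a set $M$ of vertices and points at infinity, $\widehat{M}$ consists of $M$ and the inner points of all edges with an endvertex in $M$. This operation commutes with unions.
\end{notation}

The space $\GO=G\sqcup\Omega$ has the topology generated by the open sets of $G$ and the sets $\widehat{V[\cC]}\cup\{\,\omega\mid\omega_X\in\cC\,\}$ for $X\in\cX$ and $\cC\subseteq\cC_X$. If $G$ is connected and locally finite, this is the Freudenthal compactification. An \emph{$\Omega$-compactification} of $G$ is a compactification $Z$ of $\GO$ such that $Z\setminus\mathring{E}$ is a Hausdorff compactification of $\GO\setminus\mathring{E}$. It is \emph{coarser} than another one, $Z'$, if some continuous map $Z'\to Z$ fixes $\GO$ pointwise. The two are \emph{equivalent} if this map can be chosen to be a homeomorphism.

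\subsection{\texorpdfstring{$\cC$}{C}-systems}
A \emph{$\cC$-system} $\cC^\alpha$ consists of Hausdorff compactifications $\alpha(\cC_X)$ of the discrete spaces $\cC_X$ such that each $\fc_{X',X}$ has a continuous extension $\fa_{X',X}\colon\alpha(\cC_{X'})\to\alpha(\cC_X)$. By~\ref{T:dense}, these extensions form an inverse system. Its limit $\cI^\alpha$ contains $\Omega$. The system \emph{induces} the space $\alpha G=G\sqcup\cI^\alpha$, whose topology is generated by the open sets of $G$ and the sets
\[
\cO(X,O)=\widehat{V[O\cap\cC_X]}\cup\{\,p\in\cI^\alpha\mid p_X\in O\,\}\qquad(X\in\cX,\ O\subseteq\alpha(\cC_X)\text{ open}).
\]
The spaces $\alpha G$ are the \emph{$\cC$-compactifications} of $G$.

We write $\cC^\alpha\le\cC^\delta$ if, for every $X$, the identity on $\cC_X$ has a continuous extension $f_X\colon\delta(\cC_X)\to\alpha(\cC_X)$. By~\ref{T:dense}, such maps commute with the bonding maps. Two systems are \emph{equivalent} if $\le$ holds in both directions.

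By~\ref{T:discrete}, the spaces $\beta(\cC_X)$ form a $\cC$-system $\cC^\beta$, and it is the greatest one. Its limit is denoted by $\Theta$, and the space it induces is $\GT$. A thread $\tau\in\Theta\setminus\Omega$ is an \emph{ultrafilter tangle}, and $X_\tau$ is the least $X$ for which the ultrafilter $\tau_X$ is free. Diestel~\cite{EndsAndTangles} showed that $X_\tau$ exists, and that $\Theta$ is the set of $\aleph_0$-tangles of $G$. We shall obtain both facts along the way.

\subsection{Critical vertex sets}
For $Y\subseteq X\in\cX$ put $\cC_X(Y)=\{\,C\in\cC_X\mid N(C)=Y\,\}$. So $Y$ is critical if and only if $\cC_Y(Y)$ is infinite. We write $\crit(G)$ for the set of critical vertex sets.

Let $\Gamma_X(Y)$ be the discrete space $\cC_X(Y)$ if this is finite. Otherwise let it be the one-point compactification of $\cC_X(Y)$, with the added point named $Y$. The topological sum
\[
\Gamma_X=\bigsqcup_{Y\subseteq X}\Gamma_X(Y)
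\]
has finitely many terms, so it is a Hausdorff compactification of $\cC_X$. It has a basis of clopen sets.

\subsection{Tangles}
A \emph{separation} is a pair $\{A,B\}$ with $A\cup B=V$ and no edge between $A\setminus B$ and $B\setminus A$; we always require $A\cap B$ to be finite. Let $S$ be the set of all separations. Those with $A\cap B=X$ correspond to the partitions of $\cC_X$ into two possibly empty sets $\cA$ and $\cB$, by $A=X\cup V[\cA]$ and $B=X\cup V[\cB]$. The separation is \emph{tame} if no $\cC_X(Y)$ has infinitely many members in both $\cA$ and $\cB$. The tame separations form the set $\St$.

The \emph{orientation} $(A,B)$ of $\{A,B\}$ has \emph{small side} $A$ and \emph{big side} $B$. We write $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. A \emph{star} is a set of oriented separations in which the small side of each member lies in the big sides of all the others. Its \emph{interior} is the intersection of its big sides.

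An \emph{$\aleph_0$-tangle of} $S'\subseteq S$ is a set $\tau$ consisting of one orientation of each member of $S'$, subject to two conditions. It must not include a finite star with finite interior, and it must be \emph{consistent}: it has no distinct members $(B,A)$ and $(A',B')$ with $(A,B)<(A',B')$. The $\aleph_0$-tangles \emph{of $G$} are those of $S$.

Since singletons are stars, all big sides in $\tau$ are infinite. Moreover, $\tau$ is \emph{down-closed}: if $\{A,B\}\in S'$ and $(A,B)<(A',B')\in\tau$, then $(A,B)\in\tau$. For otherwise consistency gives $(B,A)=(A',B')$, so that $B'=A\subseteq A'$ is finite.

\section{Every \texorpdfstring{$\cC$}{C}-system compactifies the graph}\label{sec:systems}

In this section we first compactify the vertex set and then attach the edges.

Given a $\cC$-system $\cC^\alpha$, let $K_X=X\sqcup\alpha(\cC_X)$, with the points of $X$ isolated. Let $q_X\colon V\to K_X$ fix $X$ and send every other vertex to its component in $G-X$. The image of $q_X$ is dense. We extend $\fa_{X',X}$ to $K_{X'}$ by letting it agree with $q_X$ on $X'$. Then $\fa_{X',X}\circ q_{X'}=q_X$, so by~\ref{T:dense} the $K_X$ form an inverse system. We denote its limit by $K^\alpha$, and identify each vertex $v$ with the thread $(q_X(v))_{X\in\cX}$.

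\begin{lemma}\label{vertices}
We have $K^\alpha=V\sqcup\cI^\alpha$, and this space is a Hausdorff compactification of the discrete space $V$.
\end{lemma}
\begin{proof}
If $v\in X\subseteq X'$, then $v$ is its own only preimage under $\fa_{X',X}$. Hence $\pi_X^{-1}(v)=\{v\}$. So the vertices are distinct isolated points, and the other threads are exactly those in $\cI^\alpha$. By~\ref{T:limit}, $K^\alpha$ is compact Hausdorff, and $V$ is dense in it because every $q_X$ has dense image.
\end{proof}

\begin{definition}
Let $K$ be any Hausdorff compactification of the discrete space $V$. For a subset $W$ of $\widehat{K}=K\sqcup\mathring{E}$ put
\[
W^\flat=\{\,p\in K\mid\widehat{\{p\}}\subseteq W\,\}.
\]
Call $W$ \emph{open} if $W\cap G$ is open in $G$ and $W^\flat$ is open in $K$.
\end{definition}

The set $W^\flat$ differs from $W\cap K$ only in vertices, and these are isolated in $K$. So unions of open sets are open. Finite intersections are open since $\flat$ commutes with them. The open sets of $G$ are open in $\widehat{K}$, as are the sets $\widehat{O}$ with $O$ open in $K$. They generate the topology, since every open $W$ is the union of $W\cap G$ and $\widehat{W^\flat}$. In particular, $G$ is an open and $K$ a closed subspace of $\widehat{K}$.

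\begin{lemma}\label{edges}
Let $K$ and $L$ be Hausdorff compactifications of $V$.
\begin{enumerate}
\item The space $\widehat{K}$ is compact.
\item If a continuous map $f\colon K\to L$ fixes $V$ and sends $K\setminus V$ into $L\setminus V$, then its extension $\hat f\colon\widehat{K}\to\widehat{L}$ by the identity on $\mathring{E}$ is a quotient map.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). Let open sets $W_i$ cover $\widehat{K}$. The sets $W_i^\flat$ and the singletons of $V$ form an open cover of $K$. So finitely many $W_i^\flat$ cover all of $K$ except for a finite set $F\subseteq V$. The corresponding $W_i$ cover everything outside the finite graph $G[F]$, which is compact.

(ii). By~\ref{T:closed}, $f$ is onto and a quotient map. For every $W\subseteq\widehat{L}$ we have $\hat f^{-1}(W)\cap G=W\cap G$ and $\hat f^{-1}(W)^\flat=f^{-1}(W^\flat)$. So $W$ is open if and only if $\hat f^{-1}(W)$ is.
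\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\normalfont(i)}]
The sets $\pi_X^{-1}(O)$ with $O$ open in $\alpha(\cC_X)$, together with the singletons of $V$, form a basis of $K^\alpha$. Since $\cO(X,O)=\widehat{\pi_X^{-1}(O)}$, it follows that
\[
\alpha G=\widehat{K^\alpha}
\]
as topological spaces. Thus $\alpha G$ is compact, $\alpha G\setminus\mathring{E}=K^\alpha$ is compact Hausdorff, and $V$ is dense in the latter. Finally, $\GO$ is a subspace of $\alpha G$: the trace of $\cO(X,O)$ on it is its generating set for $\cC=O\cap\cC_X$, and every $\cC\subseteq\cC_X$ occurs in this way by~\ref{T:discrete}.
\end{proof}

\begin{lemma}\label{compare}
If $\cC^\alpha\le\cC^\delta$, then there is a quotient map $\delta G\to\alpha G$ that fixes $\GO$ and sends each $p\in\cI^\delta$ to $(f_X(p_X))_{X\in\cX}$.
\end{lemma}
\begin{proof}
Extend each $f_X$ by the identity on $X$. Then $f_X\circ q_X=q_X$, so by~\ref{T:dense} these maps commute with the bonding maps. They therefore define a continuous map $K^\delta\to K^\alpha$, which fixes $V\cup\Omega$ and sends $\cI^\delta$ into $\cI^\alpha$. Apply Lemma~\ref{edges}\,(ii).
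\end{proof}

\section{Critical vertex sets form the least \texorpdfstring{$\cC$}{C}-system}\label{sec:least}

Our next aim is to show that the $\Gamma_X$ form a $\cC$-system and that every other one maps onto it. We begin by noting how the bonding maps treat components with a given neighbourhood.

\begin{obs}\label{classes}
Let $X$ and $Y$ be subsets of $X'\in\cX$.
\begin{enumerate}
\item If $Y\subseteq X$, then $\cC_{X'}(Y)$ is the cofinite subset of $\cC_X(Y)$ formed by the components that avoid $X'$, and $\fc_{X',X}$ is the identity on it.
\item If $y\in Y\setminus X$, then $\fc_{X',X}$ sends every member of $\cC_{X'}(Y)$ to the component of $G-X$ that contains $y$.\qed
\end{enumerate}
\end{obs}

By (i) with $X=Y$, the set $\cC_{X'}(Y)$ is infinite exactly when $Y$ is critical. So the points of $\Gamma_X\setminus\cC_X$ are the critical subsets of $X$.

\begin{proof}[Proof of Theorem~\ref{main}\,{\normalfont(ii)}]
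Let $X\subseteq X'$, and let $Y\subseteq X'$ be critical. If $Y\subseteq X$, then $\fc_{X',X}$ is an inclusion on $\cC_{X'}(Y)$, and $Y\mapsto Y$ extends it continuously to $\Gamma_{X'}(Y)$. Otherwise it is constant on $\cC_{X'}(Y)$, and extends as a constant. Hence the $\Gamma_X$ form a $\cC$-system $\cC^\Gamma$, which induces an $\Omega$-compactification $\GG$ by part~(i). Its limit is totally disconnected because the $\Gamma_X$ are.

The threads all of whose coordinates are components are the ends. Any other thread has some coordinate $p_X=Y\in\crit(G)$. As $Y$ is its own only preimage under the bonding maps, $p_{X'}=Y$ for all $X'\supseteq X$, so $Y$ determines $p$. Conversely, every critical $Y$ defines a thread. Its coordinate at $X$ is $Y$ if $X\supseteq Y$, and a component otherwise. Denoting this thread by $Y$ as well, we have $\cI^\Gamma=\Omega\sqcup\crit(G)$.
\end{proof}

\begin{proposition}\label{least}
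Every $\cC$-system $\cC^\alpha$ satisfies $\cC^\Gamma\le\cC^\alpha$.
\end{proposition}
\begin{proof}
Fix $X\in\cX$. For $x\in X$, let $C_x$ be the component of $G-(X\setminus\{x\})$ that contains $x$. A component of $G-X$ has $x$ as a neighbour if and only if it lies in $C_x$. Hence the formula
\[
N(\xi)=\{\,x\in X\mid\fa_{X,X\setminus\{x\}}(\xi)=C_x\,\}
\]
extends $C\mapsto N(C)$ to all $\xi\in\alpha(\cC_X)$. Each $\{C_x\}$ is clopen by~\ref{T:discrete}, so the sets $N^{-1}(Y)$ with $Y\subseteq X$ are clopen. In particular, $\cC_X(Y)$ is dense in $N^{-1}(Y)$. If $N^{-1}(Y)$ has a point outside $\cC_X$, then $\cC_X(Y)$ is thus infinite and $Y\in\Gamma_X$.

We may therefore define $f_X\colon\alpha(\cC_X)\to\Gamma_X$ as the identity on $\cC_X$ and as $N$ elsewhere. The topology of $\Gamma_X$ is generated by the sets $\Gamma_X(Y)$, the singletons of $\cC_X$ and their complements. Their preimages are the sets $N^{-1}(Y)$, the singletons of $\cC_X$ and their complements, all of which are open. So $f_X$ is continuous.
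\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\normalfont(iii)}]
We have $\cC^\Gamma\le\cC^\alpha\le\cC^\beta$ for every $\cC^\alpha$, so Lemma~\ref{compare} yields quotient maps $\GT\to\alpha G\to\GG$ fixing $\GO$.

Consider the quotient map $\psi\colon\GT\to\GG$ and an ultrafilter tangle $\tau$. The coordinate $\psi(\tau)_X=f_X(\tau_X)$ is a component if and only if $\tau_X$ is principal. So $\psi(\tau)$ is a critical vertex set $Y$, and $\tau_X$ is free exactly when $X\supseteq Y$. Thus $X_\tau$ exists and equals $\psi(\tau)$.
\end{proof}

\section{Tangles as accumulation points}\label{sec:tangles}

The lemma of this section applies to any Hausdorff compactification $K$ of $V$. Let $S(K)$ be the set of separations $\{A,B\}$ whose sides have no common accumulation point in $K$, that is, which satisfy $\cl{A}\cap\cl{B}\subseteq V$. As $\cl{A}\cup\cl{B}=K$, every $p\in K\setminus V$ selects one orientation of each of them:
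\[
\tau(p)=\{\,(A,B)\mid\{A,B\}\in S(K)\text{ and }p\in\cl{B}\,\}.
\]

\begin{lemma}\label{tangles}
The $\aleph_0$-tangles of $S(K)$ are precisely the sets $\tau(p)$ with $p\in K\setminus V$.
\end{lemma}
\begin{proof}
Given finitely many $(A_i,B_i)\in\tau(p)$, the set $K\setminus\bigcup_i\cl{A_i}$ is a neighbourhood of $p$. It contains infinitely many vertices, and they all lie in $\bigcap_iB_i$. So $\tau(p)$ includes no finite star with finite interior. It is also consistent, since $(A,B)\le(A',B')$ implies that $A\cap B'\subseteq A'\cap B'$ is finite.

Conversely, let $\tau$ be an $\aleph_0$-tangle of $S(K)$, and let $(A,B),(A',B')\in\tau$. The separation $\{A\cup A',B\cap B'\}$ lies in $S(K)$, because
\[
\cl{A\cup A'}\cap\cl{B\cap B'}\subseteq(\cl{A}\cap\cl{B})\cup(\cl{A'}\cap\cl{B'}).
\]
By symmetry, so does $\{A\cup B',B\cap A'\}$. Now
\[
(A,B),\qquad(B\cap A',A\cup B'),\qquad(B\cap B',A\cup A')
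\]
form a star whose interior lies in the finite set $(A\cap B)\cup(A'\cap B')$. The first of the three is in $\tau$. So is the second, as it is $\le(A',B')$. Hence the third is not, which means that $(A\cup A',B\cap B')\in\tau$.

Thus the big sides $B$ of $\tau$ are closed under finite intersections. They are infinite, so each $\cl{B}\setminus V$ is a non-empty closed subset of the compact space $K\setminus V$. Some point $p$ therefore lies in all these sets. Then $\tau\subseteq\tau(p)$, and equality holds since both contain exactly one orientation of each member of $S(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\normalfont(iv)}]
We treat $\alpha=\Gamma$ and $\alpha=\beta$ together. Let $\{A,B\}$ be the separation given by a partition $\{\cA,\cB\}$ of $\cC_X$. Since $\pi_X\colon K^\alpha\to K_X$ is continuous and closed,
\[
\pi_X(\cl{A})=X\cup\cl{\cA}\quad\text{and}\quad\pi_X(\cl{B})=X\cup\cl{\cB}.
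\]
If $\cl{\cA}$ and $\cl{\cB}$ are disjoint, it follows that $\{A,B\}\in S(K^\alpha)$, and that
\begin{equation}\label{eq:side}
(A,B)\in\tau(p)\iff p_X\in\cl{\cB}\qquad\text{for all }p\in\cI^\alpha.
\end{equation}
For $\alpha=\beta$ the two closures are always disjoint. For $\alpha=\Gamma$ they are disjoint exactly when $\{A,B\}$ is tame. If it is not tame, they share a critical set $Y$. The only thread with coordinate $Y$ at $X$ is $Y$ itself, so this thread lies in $\cl{A}\cap\cl{B}$. Altogether,
\[
S(K^\beta)=S\quad\text{and}\quad S(K^\Gamma)=\St.
\]

If $p,p'\in\cI^\alpha$ differ at $X$, then some clopen subset of $\alpha(\cC_X)$ contains $p_X$ but not $p'_X$. Taking its trace on $\cC_X$ as $\cB$ in~\eqref{eq:side} shows that $\tau(p)\ne\tau(p')$. By Lemma~\ref{tangles}, the map $p\mapsto\tau(p)$ is therefore a bijection from $\Omega\sqcup\crit(G)$ to the $\aleph_0$-tangles of $\St$. Likewise it is a bijection from $\Theta$ to the $\aleph_0$-tangles of $G$.
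\end{proof}

By~\eqref{eq:side} these are the usual correspondences. An end points to the side that contains tails of its rays, and a critical set $Y$ to the side that contains all but finitely many members of $\cC_Y(Y)$.

\section{Tough graphs}\label{sec:tough}

It remains to decide when the two extreme compactifications coincide.

\begin{proof}[Proof of Theorem~\ref{main}\,{\normalfont(v)}]
Suppose that $G$ is tough. Then the finite spaces $\cC_X$ form the only $\cC$-system, so $\Theta=\Omega$ and $\GG=\GT=\GO$. Moreover, $\GO\setminus\mathring{E}$ is compact and hence has no proper Hausdorff compactification. So $\GO$ is the only $\Omega$-compactification, and (b)--(e) all hold.

Now suppose that $G$ is not tough. Then some $\cC_X(Y)$ is infinite, and we choose two free ultrafilters on $\cC_X$ that contain it. The projection $\pi_X\colon K^\beta\to K_X$ is onto by~\ref{T:closed}, so they are coordinates of two distinct ultrafilter tangles. Thus (b) fails. The map $\psi\colon\GT\to\GG$ sends both tangles to $Y$.

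Each of (c), (d) and (e) would yield a continuous map $g\colon\GG\to\GT$ fixing $V$; for (c), use Lemma~\ref{compare}. Then $g\circ\psi$ would map the closure $K^\beta$ of $V$ into itself, and be the identity on it by~\ref{T:dense}. This is impossible, as $\psi$ is not injective on $K^\beta$.
\end{proof}

In particular, if $G$ is connected and locally finite, then it is tough, and both $\GG$ and $\GT$ are its Freudenthal compactification.

\end{document}
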